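\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand\Fq{\mathbb{F}_q}
\newcommand\bbC{\mathbb{C}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbE{\mathbb{E}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Ql{\bar{\mathbb{Q}}_\ell}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\OO{\mathcal{O}}
\newcommand\XX{\mathcal{X}}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\dc{\varphi}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\Ggeom{G_{\mathrm{geom}}}
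\newcommand\Garith{G_{\mathrm{arith}}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\begin{abstract}
We determine the variance, as $q\to\infty$, of sums in arithmetic progressions of the von Mangoldt function of any geometrically simple Galois representation of $\Fq(t)$, for every modulus of degree at least two. The modulus need not be square free, no local hypothesis is made, and the error term $O(q^{-1/2})$ is uniform in the characteristic. The degree bound and the exponent are optimal. We show that the monodromy group of the twisted $L$-functions always contains the special linear group, also over curves of higher genus, and over $\Fq(t)$ we determine exactly when it is the general linear group. We also prove the big monodromy conjecture of Hall, Keating and Roditty-Gershon for moduli of degree at least two. It fails in degree one.
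\end{abstract}

\title[Variance to arbitrary moduli]{Variance of sums in arithmetic progressions to arbitrary moduli for higher degree $L$-functions in $\Fq[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Analytic motivation}

Hooley \cite{Hooley} conjectured that the squared errors in the prime number theorem up to $x$, summed over the reduced classes modulo $c$, have size $x\log c$. Keating and Rudnick \cite{KR} proved an analogue in $\Fq[t]$ as $q\to\infty$. They needed $c$ to be square free, because the equidistribution theorem of Katz \cite{Katz:QKR} on which they relied has that hypothesis.

For $L$-functions of degree greater than one, Bui, Keating and Smith \cite{BKS} found conditionally that the variance in short intervals has a second regime. Over function fields the two regimes are the two sides of the formula $\min\{n,R\}$, where $n$ is the degree of the polynomials summed and $R$ is the number of zeros of a typical twisted $L$-function. Random matrix theory suggests that this formula should not depend on the ramification of the $L$-function or on the factorization of the modulus. We prove that it does not.

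\subsection{Function-field analogue}

Let $\rho$ be a geometrically simple $\ell$-adic Galois representation of $\Fq(t)$, of dimension $r$ and weight $w$. For a monic irreducible $\pi$, let $\Lambda_\rho(\pi^j)$ be $\deg\pi$ times the trace of $\Frob_\pi^j$ on the inertia invariants of $\rho$, and let $\Lambda_\rho$ vanish on all other monic polynomials. For a monic $c$ and a class $A$ in $(\Fq[t]/c)^\times$, a group of order $\phi(c)$, put
\[
 S_{n,c}(A)=\sum_{\substack{f\text{ monic},\ \deg f=n\\ f\equiv A\bmod c}}\Lambda_\rho(f).
\]
Let $R$ be the degree of the $L$-function of the twist of $\rho$ by a general Dirichlet character modulo $c$. It is given by \eqref{eq:R}.

Hall, Keating and Roditty-Gershon \cite[\S\S6--7]{HKR} proved that $\phi(c)q^{-n(1+w)}\Var_A[S_{n,c}(A)]$ tends to $\min\{n,R\}$ under the following hypotheses: $q$ is odd; $c$ is square free; $\gcd(c,s)=t$, where $s$ is the product of the ramified primes; the inertia group at $t=0$ has a unique unipotent block of exact multiplicity one; and $R>72(r^2+1)^2$. For the Legendre curve the last condition means $\deg c>900$. Forey, Fres\'an and Kowalski \cite{FFK} strengthened this considerably by working with all characters of a torus at once. They treat square-free moduli of degree at least $4$, with no condition on $\gcd(c,s)$ in the Legendre case. Sawin \cite{Sawin} proved equidistribution without local hypotheses for a different family, the even characters modulo $t^{d+1}$ with $d\geq4$, which governs short intervals.

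\begin{theorem}\label{thm:intro}
Let $q$ be any prime power and $c\in\Fq[t]$ any monic polynomial with $\deg c\geq2$. Let $\rho$ be geometrically simple and not geometrically isomorphic to a non-trivial Dirichlet character modulo $c$. Then for every $n\geq1$,
\[
 \left|\frac{\phi(c)}{q^{n(1+w)}}\Var_A[S_{n,c}(A)]-\min\{n,R\}\right|\leq\frac{C(n,R)}{\sqrt q},
\]
where $C(n,R)$ depends only on $n$ and $R$.
\end{theorem}

The conclusion is false for $\deg c=1$, and the exponent $1/2$ cannot be increased (\S\ref{sec:sharp}). For trivial $\rho$ one has $R=\deg c-1$, and we obtain the Keating--Rudnick formula for every modulus of degree at least two. For the excluded $\rho$, one non-trivial twist has a pole, and the formula holds once its contribution is subtracted. This is part of Theorem~\ref{thm:variance}, which also covers covariances, progressions intersected with short intervals, and ray classes on arbitrary curves. We prove nothing about the limit in which $q$ is fixed and $\deg c$ grows.

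\subsection{Underlying equidistribution theorem}

For most characters $\dc$ modulo $c$, the zeros of the twisted $L$-function define a conjugacy class $\theta_\dc$ in $U_R(\bbC)$. For $\deg c\geq2$ and every geometrically simple $\rho$ we prove the following as $q\to\infty$.

\begin{enumerate}
\item The $\theta_\dc$ become equidistributed in $PU_R(\bbC)$, independently for geometrically distinct $\rho$ (Theorems~\ref{thm:equi} and~\ref{thm:SL}).
\item They become equidistributed in $U_R(\bbC)$ if and only if $\rho$ has a slope $0$ at $\infty$ or a slope at most $\operatorname{ord}_\pi(c)-1$ at some prime $\pi\mid c$ (Theorem~\ref{thm:det}).
\item For square-free $c$, the same condition is equivalent to big monodromy of the Mellin transform in the sense of \cite{HKR} (Theorem~\ref{thm:conj}). It holds when $\gcd(c,s)=1$, as conjectured in \cite[\S1.3]{HKR}.
\end{enumerate}

We use the Tannakian formalism of \cite{FFK}. The first step, a fourth moment computed from a Sidon property and combined with Larsen's alternative \cite{Katz:Larsen}, follows Katz and \cite{FFK,FFK:Sidon}. The mixed moment giving independence follows \cite{Sawin}. This step leaves open the possibility that the monodromy group is finite modulo scalars. In \cite{Sawin} and \cite{FFK} that is excluded by the eighth-moment theorem of Guralnick and Tiep \cite{GT}, which needs four parameters and the classification of finite simple groups.

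We exclude it by a congruence. If the group were finite modulo scalars, then $|\Tr\theta_\dc|^2$ would take finitely many values. Multiplying $\dc$ by a character $\chi$ of prime order $\ell'$ preserves this number modulo a prime above $\ell'$, so for large $\ell'$ it would preserve the number itself. The mixed moment shows that the values at $\dc$ and $\dc\chi$ are uncorrelated, which gives a contradiction.

General equidistribution theorems, which apply once the monodromy groups are known, have recently been proved by Zurbuchen \cite{Zur} and, uniformly for split tori, by Bah and Shuddhodan \cite{BS}. We prove the uniform estimate we need directly.

\subsection{Overview}

Sections \ref{sec:framework} and \ref{sec:twisted} fix notation and describe the twisted $L$-functions. In \S\ref{sec:equi} we bound Weyl sums in terms of a monodromy group, and in \S\ref{sec:sums} we compute the variance, given that this group is big. The group is determined in \S\ref{sec:big}, which does not depend on \S\ref{sec:sums}. Section \ref{sec:examples} contains an application and the examples showing optimality. The appendix collects facts about local constants, which Theorem~\ref{thm:intro} does not need.

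\section{Framework}\label{sec:framework}

\subsection{Notation}

Let $k=\Fq$ have characteristic $p$, and let $k_m$ be its extension of degree $m$. Let $X/k$ be a smooth projective geometrically connected curve of genus $g$ with function field $K$. A place $v$ has degree $d_v$, inertia group $I(v)$, and unit filtration $\OO_v^\times=\OO_v^{(0)}\supset\OO_v^{(1)}\supset\cdots$. A bar over a variety or sheaf denotes base change to $\bar k$. We fix a prime $\ell\neq p$ and an isomorphism $\Ql\simeq\bbC$.

A \emph{representation} is a continuous finite-dimensional $\Ql$-representation of the absolute Galois group of $K$, unramified almost everywhere. For $\rho$ of dimension $r$, we write $s_{v,1},\dots,s_{v,r}\geq0$ for its slopes at $v$, whose sum is the Swan conductor, and $a_v(\rho)$ for its Artin conductor.

\subsection{Ray classes}

Let $\mm=\sum m_vv$ be an effective divisor and $U$ the complement of its support. We assume throughout that
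\begin{equation}\label{eq:H}
 \deg\mm\geq3,\quad\text{and if $g=0$, the support of $\mm$ has at least two geometric points.}
\end{equation}
See \cite{Serre:AG} for the following facts. The generalized Jacobian $J$ of $(X,\mm)$ has dimension $d=g+\deg\mm-1$, and $J(k)$ contains $(\prod_{v\mid\mm}\OO_v^\times/\OO_v^{(m_v)})/k^\times$. By \eqref{eq:H}, $J$ is not unipotent, so $J(\bar k)$ has points of every prime order $\ell'\neq p$.

Fix a ray class $D_0$ of degree one. For a divisor $D$ on $U$, let $[D]\in J$ be the class of $D-\deg(D)D_0$. The morphism $i\colon U\to J$, $x\mapsto[x]$, extends over no point of $\mm$ and is therefore finite.

Let $\Phi_m$ be the character group of $J(k_m)$. The norm embeds $\Phi_m$ in $\Phi_{mm'}$. Each $\dc\in\Phi_m$ defines a rank-one sheaf $\LL_\dc$ on $J$ over $k_m$. Its pullback to $U$ is a Galois character, again written $\dc$, whose restriction to the geometric Galois group has the same order as $\dc$. Every character over $k$ with conductor dividing $\mm$ is geometrically isomorphic to a unique element of $\Phi_1$.

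By the \emph{polynomial case} we mean $X=\mathbb{P}^1$ and $\mm=(c)+(e+1)\infty$, with $e\geq0$, $\deg c\geq1$ and $\deg c+e\geq2$. Here we choose $D_0$ so that
\begin{equation}\label{eq:poly}
 J(k)=(k[t]/c)^\times\times\bigl(1+t^{-1}k[t^{-1}]\bmod t^{-e-1}\bigr),\qquad [f]=(f,\ t^{-\deg f}f)
\end{equation}
for monic $f$ prime to $c$. Arithmetic progressions correspond to $e=0$.

\begin{lemma}[cf.\ \cite{FFK:Sidon}]\label{lem:sidon}
If $[x]+[y]=[x']+[y']$ with $x,y,x',y'\in U(\bar k)$, then $(x',y')$ is $(x,y)$ or $(y,x)$.
\end{lemma}

\begin{proof}
Otherwise $x+y-x'-y'$ is the divisor of a non-constant function $h$ of degree at most two with $h\equiv1\bmod\mm$. But $h-1$ then has at least $\deg\mm\geq3$ zeros.
\end{proof}

\subsection{Purity and integrality}

Let $\rho$ be geometrically simple. After a twist by a character of $\mathrm{Gal}(\bar k/k)$, its determinant has finite order \cite[1.3.4]{WeilII}. Such a twist multiplies all sums of degree $n$ by a common constant, so \emph{we assume until \S\ref{sec:examples} that determinants have finite order}. By Lafforgue \cite[Th.~VII.6]{Lafforgue}, $\rho$ is then pure of weight $0$, its Euler factors at unramified places have coefficients in one number field, and their inverse roots are units away from $p$.

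Let $\FF$ be the middle extension of $\rho$ to $U$, and $t_\rho(x)$ its Frobenius trace at $x\in U(k_m)$.

\begin{lemma}\label{lem:integral}
There is a number field $E$ such that every $t_\rho(x)$ lies in $\OO_E[1/p]$.
\end{lemma}

\begin{proof}
Only the finitely many ramified places $v\in U$ need attention. If there are any, then $\rho$ is geometrically non-trivial, so its $L$-functions over $U$ and over the lisse locus $U'\subset U$ are polynomials. The second is the first multiplied by the factors $\det(1-T^{d_v}\Frob_v\mid\FF_v)$. It has constant term $1$ and coefficients in $\bar\bbZ[1/p]$, by its Euler product. Hence the eigenvalues of these $\Frob_v$ lie in $\bar\bbZ[1/p]$, and we adjoin them to the coefficient field.
\end{proof}

\section{Twisted $L$-functions}\label{sec:twisted}

For $\dc\in\Phi_m$, let $L_U(T,\rho\otimes\dc)$ be the $L$-function of $\FF\otimes\dc$ on $U$ over $k_m$. Define $p_n(\dc)$ by
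\[
 T\frac{d}{dT}\log L_U(T,\rho\otimes\dc)=-\sum_{n\geq1}q^{mn/2}p_n(\dc)T^n.
\]
Writing $F$ for the $q^m$-power Frobenius, we have
\begin{equation}\label{eq:pn}
 p_n(\dc)=-q^{-mn/2}\sum_{x\in U(k_{mn})}t_\rho(x)\,\dc\bigl([x+Fx+\dots+F^{n-1}x]\bigr).
\end{equation}
Put
\begin{equation}\label{eq:R}
 R=r(2g-2)+\sum_{v\in U}d_va_v(\rho)+\sum_{v\mid\mm}d_v\sum_{j=1}^r\max\{m_v,\,1+s_{v,j}\}.
\end{equation}
Then $R\geq r(2g-2+\deg\mm)\geq r$. Consequently $r$, $\deg\mm$ and the degree of the conductor of $\rho$ are bounded in terms of $R$.

Adapting the terminology of \cite{HKR}, we call $\dc$ \emph{heavy} if $\rho\otimes\dc$ is geometrically trivial. We call it \emph{good} if, at each $v\mid\mm$, the twist $\rho\otimes\dc$ has no inertia invariants and has Swan conductor $\sum_j\max\{m_v-1,s_{v,j}\}$.

\begin{prop}\label{prop:good}\
\begin{enumerate}
\item There is at most one heavy character. If it exists, it lies in $\Phi_1$, and $R=2g-2+\deg\mm$.
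\item If $\dc$ is not heavy, then $|p_n(\dc)|\leq R$.
\item If $\dc$ is good, then $p_n(\dc)=\Tr\theta_\dc^n$ for all $n$, for a unique conjugacy class $\theta_\dc$ in $U_R(\bbC)$.
\item The proportion of $\dc\in\Phi_m$ that are not good is at most $r\deg\mm/(q^m-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
If a heavy character exists, then $\rho$ is a character with conductor dividing $\mm$, which gives (1). For any other $\dc$, the cohomology $H^j_c(\bar U,\FF\otimes\dc)$ vanishes for $j\neq1$. The slope of $\dc$ at $v$ is at most $m_v-1$, so the Grothendieck--Ogg--Shafarevich formula gives $\dim H^1_c\leq R$, with equality for good $\dc$. By \cite{WeilII}, $H^1_c$ has weights at most $1$. It is pure for good $\dc$, because the extension by zero to $X$ is then a middle extension. This proves (2) and (3).

For (4), take $m=1$. If $\dc$ is not good, there are $v\mid\mm$ and an irreducible constituent $W$ of $\rho|_{I(v)}$ such that the upper ramification group $I(v)^{m_v-1}$ acts trivially on $W\otimes\dc$. The pair $(v,W)$ determines the restriction of $\dc$ to $\OO_v^{(m_v-1)}$. By \eqref{eq:H}, the image of this group in $J(k)$ has at least $q-1$ elements. There are at most $r\deg\mm$ pairs.
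\end{proof}

\section{Statement of Equidistribution}\label{sec:equi}

Let $\rho_1,\dots,\rho_h$ be geometrically simple, with sheaves $\FF_j$ and degrees $R_j$. Call $\dc$ good if it is good for each $\rho_j$, and write $\theta_\dc=(\theta_{1,\dc},\dots,\theta_{h,\dc})$. In \S\ref{sec:tann} we define groups
\[
 \Ggeom\subseteq\Garith\subseteq\textstyle\prod_j\GL_{R_j}.
\]

\begin{theorem}\label{thm:equi}
Let $\Lambda$ be an algebraic representation of $\prod_j\GL_{R_j}$ with no non-zero $\Ggeom$-invariants. Then for $m\geq1$,
\[
 \frac1{|\Phi_m|}\sum_{\dc\in\Phi_m\ \mathrm{good}}\Tr\Lambda(\theta_\dc)=O(q^{-m/2}).
\]
In the polynomial case the implied constant depends only on $\Lambda$ and the $R_j$.
\end{theorem}

\subsection{Tannakian monodromy groups}\label{sec:tann}

A family $\XX$ of subsets $\XX_m\subseteq\Phi_m$ is \emph{generic} if the complement of $\XX_m$ has proportion $O(q^{-m})$. We write
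\[
 \bbE_{\XX_m}f=\frac1{|\Phi_m|}\sum_{\dc\in\XX_m}f(\dc).
\]
We use the following results of \cite[Th.~1 and Ch.~3]{FFK}, valid on any connected commutative algebraic group over $k$.

\begin{itemize}
\item[(T1)] If $P$ is perverse on $J$, then for generic $\dc$ the groups $H^*_c(\bar J,P\otimes\LL_\dc)$ and $H^*(\bar J,P\otimes\LL_\dc)$ agree and are concentrated in degree $0$. Call $P$ \emph{negligible} if they generically vanish.
\item[(T2)] Modulo negligible objects, the perverse sheaves on $J$ form a neutral Tannakian category. So do those on $\bar J$ that are defined over a finite extension. The tensor product is ${}^p\HH^0(P*_!P')$, or equivalently its image in ${}^p\HH^0(P*_*P')$. The unit is the skyscraper $\delta_0$, the dual is $[-1]^*DP$, and the dimension is the generic dimension of $H^0_c$.
\item[(T3)] If $P$ is pure of weight $0$, the Tannakian group of $\bar P$ is a reductive normal subgroup of the Tannakian group of $P$.
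\end{itemize}

The perverse sheaf $M_j=i_*\FF_j(1/2)[1]$ is pure of weight $0$ and has dimension $R_j$. Let $\Garith$ and $\Ggeom$ be the Tannakian groups of $\bigoplus_jM_j$ over $k$ and $\bar k$. The latter does not change when $k$ is enlarged.

Each representation $\Lambda$ of $\Garith$ corresponds to a perverse sheaf $P_\Lambda$. We may take it pure of weight $0$, because the image in (T2) is pure by \cite{WeilII} and purity passes to subquotients \cite[5.3.1]{BBD}. Let $t_\Lambda$ be its trace function, and put
\[
 S_\Lambda(\dc)=\sum_{a\in J(k_m)}t_\Lambda(a)\dc(a).
\]
Generically this is the Frobenius trace on $H^0_c(\bar J,P_\Lambda\otimes\LL_\dc)$. By (T1) and the K\"unneth formula, $\Lambda\mapsto S_\Lambda$ is a ring homomorphism from the representation ring of $\Garith$ to functions modulo generic equality. The K\"unneth isomorphism commutes with permutations of the factors. Every irreducible representation of $\prod_j\GL_{R_j}$ is a tensor product of Schur functors of the standard representations and their duals. Together with Poincar\'e duality, this gives
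\begin{equation}\label{eq:schur}
 S_\Lambda(\dc)=\Tr\Lambda(\theta_\dc)\quad\text{generically, for each representation $\Lambda$ of }\textstyle\prod_j\GL_{R_j}.
\end{equation}

\begin{lemma}\label{lem:average}
Let $\Lambda$ be a representation of $\Garith$ whose $\Ggeom$-invariants have dimension $\mu$. There are $\beta_1,\dots,\beta_\mu$ of absolute value $1$ such that, for every generic $\XX$,
\[
 \bbE_{\XX_m}S_\Lambda=\beta_1^m+\dots+\beta_\mu^m+O(q^{-m/2}).
\]
\end{lemma}

\begin{proof}
The sheaf $\HH^{-j}(P_\Lambda)$ has weights at most $-j$ and support of dimension at most $j$. Hence $\sum_a|t_\Lambda(a)|^2=O(1)$. By Plancherel and Cauchy--Schwarz, replacing $\XX_m$ by $\Phi_m$ changes the average by $O(q^{-m/2})$. The average over $\Phi_m$ is $t_\Lambda(0)$, to which the degrees $-j<0$ contribute $O(q^{-m/2})$.

The skyscraper $\HH^0(P_\Lambda)$ is a perverse quotient of $P_\Lambda$, so it is pure of weight $0$. Its stalk at $0$ has dimension $\dim\Hom(\bar P_\Lambda,\delta_0)$. This equals $\mu$, since $\bar P_\Lambda$ is semisimple \cite[5.3.8]{BBD}.
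\end{proof}

\subsection{Proof of Theorem~\ref{thm:equi}}

The estimate follows from \eqref{eq:schur} and Lemma~\ref{lem:average}, as $\Tr\Lambda(\theta_\dc)$ is bounded. It remains to make the constant uniform in the polynomial case. It suffices to do so for $m=1$, since $k$ is arbitrary. Below, \emph{bounded} means bounded in terms of $\Lambda$ and the $R_j$.

Let $p_{j,n}(\dc)$ be \eqref{eq:pn} for $\rho_j$, and let $p_{j,-n}(\dc)$ be \eqref{eq:pn} for $\rho_j^\vee$ and $\dc^{-1}$. For good $\dc$, duality gives $p_{j,-n}(\dc)=\Tr\theta_{j,\dc}^{-n}$. The character of $\Lambda$ is a polynomial in traces of positive and negative powers. Let $f(\dc)$ be the same polynomial in the $p_{j,\pm n}(\dc)$, and let $B_m$ be the sum of $f(\dc)$ over those $\dc\in\Phi_m$ that are heavy for no $\rho_j$. By Proposition~\ref{prop:good} and the estimate already proved,
\begin{equation}\label{eq:Bm}
 B_m=O(q^{m(d-1/2)}),
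\end{equation}
with a constant that may depend on all the data.

We claim that $B_m=\sum_\beta c_\beta\beta^m$ for all $m\geq1$, a finite sum over distinct $\beta\in\bbC^\times$ with $\sum|c_\beta|$ bounded. The values of $f$ at a heavy character have this form, by the trace formula and Proposition~\ref{prop:good}(1). So it suffices to treat the sum over all of $\Phi_m$ of a monomial $\prod_ap_{j_a,\varepsilon_an_a}(\dc)$, with $\varepsilon_a=\pm1$ and $n_a\geq1$.

Let $N=\sum n_a$, and divide the coordinates of $U^N$ into blocks of sizes $n_a$. Let $\sigma$ permute each block cyclically. Let $\GG$ be the external tensor product having the middle extension of $\rho_{j_a}$ or of its dual, according to $\varepsilon_a$, in each coordinate of block $a$. Define $Z\subseteq U^N$ by $\sum_{a,b}\varepsilon_a[x_{a,b}]=0$. Orthogonality and \eqref{eq:pn} turn our sum into a sum over the fixed points of $\sigma\Frob^m$ on $Z$. By the trace formula for the twist of $(Z,\GG)$ by $\sigma$, it equals
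\[
 \pm|J(k_m)|\,q^{-mN/2}\sum_b(-1)^b\Tr\bigl(\sigma\Frob^m\mid H^b_c(\bar Z,\GG)\bigr).
\]
Here $\sigma$ has finite order and commutes with $\Frob$. Also $|J(k_m)|$ is a sum of at most $2^d$ terms $\pm\beta^m$.

By \eqref{eq:poly}, $Z$ is cut out by $d$ equations of degree at most $N$. The rank, number of singularities and Swan conductors of each $\FF_j$ are bounded, so $\FF_j$ has bounded complexity in the sense of \cite[Th.~7.3]{QST}. Bounded complexity is preserved by duals, tensor products, and pullbacks and pushforwards along maps defined by boundedly many polynomials of bounded degree, uniformly in the field and in $\ell$ \cite[Th.~6.8 and Prop.~6.21]{QST}. Hence $\sum_b\dim H^b_c(\bar Z,\GG)$ is bounded, and the claim follows.

By \eqref{eq:Bm}, the rational function $\sum_mB_mT^m$ has no pole in $|T|<q^{1/2-d}$. So $c_\beta=0$ whenever $|\beta|>q^{d-1/2}$, and $|B_1|\leq q^{d-1/2}\sum|c_\beta|$. We divide by $|J(k)|\geq(q/2)^d$ and remove the characters that are not good using Proposition~\ref{prop:good}. \qed

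\section{Sums in Arithmetic Progressions}\label{sec:sums}

For $A\in J(k)$, put
\[
 S_{n,\rho}(A)=\sum_{\substack{v\in U,\ j\geq1\\ jd_v=n,\ [jv]=A}}d_v\Tr(\Frob_v^j\mid\FF_v)
 =-\frac{q^{n/2}}{|J(k)|}\sum_{\dc\in\Phi_1}p_n(\dc)\bar\dc(A).
\]
Let $\tilde S_{n,\rho}(A)$ be the last expression with the trivial character and any heavy character omitted. It equals $S_{n,\rho}(A)-\bbE_A[S_{n,\rho}(A)]$ unless there is a non-trivial heavy character. Define the normalized covariance
\[
 C_n(\rho_1,\rho_2)=q^{-n}\sum_{A\in J(k)}\tilde S_{n,\rho_1}(A)\overline{\tilde S_{n,\rho_2}(A)}.
\]

\begin{theorem}\label{thm:variance}
Assume \eqref{eq:H}, and let $\rho,\rho_1,\rho_2$ be geometrically simple.
\begin{enumerate}
\item $C_n(\rho,\rho)=\min\{n,R\}+O(q^{-1/2})$.
\item If $\rho_1,\rho_2$ are not geometrically isomorphic, then $C_n(\rho_1,\rho_2)=O(q^{-1/2})$ unless $R_1,R_2\in\{1,n\}$.
\end{enumerate}
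The constants are unchanged when $k$ is replaced by a finite extension. In the polynomial case they depend only on $n$ and $R$, respectively on $n$, $R_1$ and $R_2$.
\end{theorem}

Theorem~\ref{thm:intro} is part (1) in the polynomial case with $e=0$.

\begin{proof}
By Plancherel and Proposition~\ref{prop:good},
\[
 C_n(\rho_1,\rho_2)=\frac1{|\Phi_1|}\sum_{\dc\ \mathrm{good}}\Tr\theta_{1,\dc}^n\,\overline{\Tr\theta_{2,\dc}^n}+O(q^{-1}).
\]
We expand the summand into irreducible characters, of $U_R(\bbC)$ in case (1) and of $U_{R_1}(\bbC)\times U_{R_2}(\bbC)$ in case (2). By Theorem~\ref{thm:SL} below, an irreducible representation of dimension greater than one has no $\Ggeom$-invariants. By Theorem~\ref{thm:equi}, it contributes $O(q^{-1/2})$.

The function $|\Tr\theta^n|^2$ is invariant under the center, so its only one-dimensional constituent is trivial. The multiplicity is $\int|\Tr\theta^n|^2d\theta=\min\{n,R\}$ (see \cite{DE}), which proves (1).

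For (2), $\Tr\theta^n$ is the alternating sum of the Schur functions of the hooks $(n-j,1^j)$ with $0\leq j<\min\{n,R\}$. Such a hook gives a one-dimensional representation only if $R=1$ or $R=n$.
\end{proof}

\begin{remark}
The theorem also treats reducible representations. If the $\rho_j$ are pairwise geometrically distinct, all $R_j\geq2$, and $n$ is not a repeated value among the $R_j$, then the normalized variance of $\bigoplus_j\rho_j^{\oplus n_j}$ is $\sum_jn_j^2\min\{n,R_j\}+O(q^{-1/2})$.

The exception in (2) does occur. In the polynomial case, let $\rho_1,\rho_2$ be distinct non-trivial Kummer characters of $(t-a)/(t-b)$, where $a\neq b$ and $c(a)c(b)\neq0$. By \eqref{eq:product} and (E1) below, $\det\theta_{1,\dc}/\det\theta_{2,\dc}$ is constant on good characters. Hence $|C_n(\rho_1,\rho_2)|\to1$ for $n=R_1=R_2$.
\end{remark}

\section{Exhibiting Big Monodromy}\label{sec:big}

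\begin{theorem}\label{thm:SL}
Assume \eqref{eq:H}. If $\rho_1,\dots,\rho_h$ are geometrically simple and pairwise not geometrically isomorphic, then $\Ggeom\supseteq\prod_j\SL_{R_j}$.
\end{theorem}

For a single $\rho$, only the determinant remains.

\begin{theorem}\label{thm:det}
In the polynomial case, $\Ggeom=\GL_R$ if and only if
\begin{equation}\label{eq:slope}
 \text{$\rho$ has a slope at most $m_v-1$ at some $v\mid\mm$.}
\end{equation}
If \eqref{eq:slope} holds, the $\theta_\dc$ become equidistributed in $U_R(\bbC)$ as $m\to\infty$. Otherwise there are $N\geq1$ and $\beta$ such that $\det(\theta_\dc)^N=\beta^m$ for generic $\dc\in\Phi_m$.
\end{theorem}

Now let $e=0$ and let $c$ be square free, and view $c$ as a finite map $U\to\Gm$. As in \cite[\S5]{HKR}, call $\dc$ \emph{big} if the perverse sheaf $N_\dc=c_*(\FF\otimes\dc)(1/2)[1]$ on $\Gm$ has geometric Tannakian group $\GL_R$. The \emph{Mellin transform of $\rho$ has big monodromy} if the proportion of big characters in $\Phi_m$ tends to $1$.

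\begin{theorem}\label{thm:conj}
Let $c$ be square free of degree at least two and $\rho$ geometrically simple. The Mellin transform of $\rho$ has big monodromy if and only if $\rho$ has a slope $0$ at $\infty$ or at some prime dividing $c$. In particular, it has big monodromy if $\rho$ is unramified at some prime dividing $c$.
\end{theorem}

\subsection{Fourth moments}

Write $Y_\rho(\dc)=|p_1(\dc)|^2$.

\begin{lemma}\label{lem:moment}
Let $\rho_1,\rho_2$ be geometrically simple with $R_1,R_2\geq2$. Let $\delta=1$ if they are geometrically isomorphic and $\delta=0$ otherwise. For every generic $\XX$,
\[
 \bbE_{\XX_m}(Y_{\rho_1}Y_{\rho_2})=1+\delta+O(q^{-m/2}).
\]
\end{lemma}

\begin{proof}
Put $\langle a,b\rangle=q^{-m}\sum_{x\in U(k_m)}t_{\rho_a}(x)\overline{t_{\rho_b}(x)}$. By orthogonality and Lemma~\ref{lem:sidon}, the average over all of $\Phi_m$ is
\[
 q^{-2m}\sum_{[x]+[y]=[x']+[y']}t_{\rho_1}(x)t_{\rho_2}(y)\overline{t_{\rho_1}(x')t_{\rho_2}(y')}
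 =\langle1,1\rangle\langle2,2\rangle+|\langle1,2\rangle|^2+O(q^{-m}).
\]
By Schur's lemma and \cite{WeilII}, this is $1+\delta+O(q^{-m/2})$.

The non-heavy characters outside $\XX_m$ contribute $O(q^{-m})$. If a heavy character exists, then $2g-2+\deg\mm\geq2$ by Proposition~\ref{prop:good}(1), and so $d\geq3$. Its contribution is then $O(q^{2m-dm})=O(q^{-m})$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Under the hypotheses of Theorem~\ref{thm:SL}, the representations $\mathfrak{sl}_{R_j}$ of $\Ggeom$ with $R_j\geq2$ are irreducible, non-trivial and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:average} to $\Lambda=\mathfrak{gl}_{R_a}\otimes\mathfrak{gl}_{R_b}$, where $R_a,R_b\geq2$. By \eqref{eq:schur} and Lemma~\ref{lem:moment}, $\beta_1^m+\dots+\beta_\mu^m$ tends to $1+\delta_{ab}$. Along a suitable subsequence every $\beta_j^m$ tends to $1$. Therefore
\[
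 \dim\Hom_{\Ggeom}(\mathfrak{gl}_{R_a},\mathfrak{gl}_{R_b})=\mu=1+\delta_{ab}.
\]
The lemma follows, since $\mathfrak{gl}_R=\mathbf1\oplus\mathfrak{sl}_R$ and $\Ggeom$ is reductive.
\end{proof}

\subsection{Avoiding finite monodromy}

\begin{prop}\label{prop:infinite}
If $R_j\geq2$, the image of $\Ggeom$ in $\PGL_{R_j}$ is infinite.
\end{prop}

\begin{proof}
Drop the index $j$, and suppose the image is finite. The identity component of the image of $\Garith$ normalizes this finite group by (T3), and hence centralizes it. Its Lie algebra thus lies in the $\Ggeom$-invariants of $\mathfrak{sl}_R$, which vanish by Lemma~\ref{lem:adjoint}. So $\Garith$ acts on $\mathfrak{gl}_R$ through a finite group.

The character of $\mathfrak{gl}_R$ therefore takes finitely many values, all algebraic integers. Let $Q\in\bbZ[T]$ be a monic separable polynomial vanishing at them. Then $Q([\mathfrak{gl}_R])=0$ in the representation ring of $\Garith$. Applying the homomorphism $\Lambda\mapsto S_\Lambda$ gives
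\begin{equation}\label{eq:Q}
 Q(Y_\rho(\dc))=0\quad\text{for generic }\dc.
\end{equation}

Choose a prime $\ell'>r$ dividing neither $p$ nor the discriminant of $Q$. Since $J$ has a point of order $\ell'$, we may enlarge $k$ so that some $\chi\in\Phi_1$ has order $\ell'$. This does not affect \eqref{eq:Q}. Let $\lambda$ be a maximal ideal of $\bar\bbZ[1/p]$ above $\ell'$. All values of $\chi$ are $1$ modulo $\lambda$. By Lemma~\ref{lem:integral}, every term of
\[
 Y_\rho(\dc)=\sum_{x,y\in U(k_m)}q^{-m}t_\rho(x)\overline{t_\rho(y)}\,\dc([x]-[y])
\]
lies in $\bar\bbZ[1/p]$. Hence $Y_\rho(\dc\chi)\equiv Y_\rho(\dc)\bmod\lambda$ for all $\dc$. The roots of $Q$ are distinct modulo $\lambda$, so \eqref{eq:Q} forces
\[
 Y_{\rho\otimes\chi}(\dc)=Y_\rho(\dc\chi)=Y_\rho(\dc)
\]
on a generic set $\XX$.

The representations $\rho$ and $\rho\otimes\chi$ have the same $R$. They are not geometrically isomorphic, because their determinants differ by $\chi^r$ and $\ell'>r$. By Lemma~\ref{lem:moment}, $\bbE_{\XX_m}(Y_\rho Y_{\rho\otimes\chi})\to1$ while $\bbE_{\XX_m}(Y_\rho^2)\to2$. These two averages are equal, a contradiction.
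\end{proof}

\subsection{Proof of Theorem~\ref{thm:SL}}

The Lie algebra of the image of $\Ggeom$ in $\prod_j\PGL_{R_j}$ is a subrepresentation of $\bigoplus_j\mathfrak{sl}_{R_j}$. By Lemma~\ref{lem:adjoint} it is the sum of some of the summands, and by Proposition~\ref{prop:infinite} no non-zero summand is missing. So $\Ggeom$ maps onto $\prod_j\PGL_{R_j}$, and its commutator subgroup is $\prod_j\SL_{R_j}$. \qed

\subsection{Proof of Theorem~\ref{thm:det}}

By Theorem~\ref{thm:SL}, either $\Ggeom=\GL_R$ or some power $\det^N$ is trivial on $\Ggeom$. In the first case Theorem~\ref{thm:equi} gives equidistribution in $U_R(\bbC)$. In the second, the object attached to $\det^N$ is a constant twist of $\delta_0$, so $\det(\theta_\dc)^N=\beta^m$ generically. We must decide which case holds.

Enlarge $k$ so that every $z\mid\mm$ has degree one and the irreducible constituents of the local representations $\rho_z$, $z\mid\mm$, are irreducible on inertia. As in \cite{FFK}, we study the determinant through Laumon's product formula \cite[Th.~3.2.1.1]{Laumon}. For good $\dc\in\Phi_m$ it reads
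\begin{equation}\label{eq:product}
 \det\theta_\dc\doteq\prod_z\epsilon(\rho_z\otimes\dc_z),
\end{equation}
where $z$ runs over all places over $k_m$, and $\doteq$ means equality up to a factor independent of $\dc\in\Phi_m$. For $z\mid\mm$ there are no inertia invariants, so the local factor is the product of those of the constituents. We use facts (E1)--(E4) of the appendix.

\medskip\noindent
\emph{Suppose \eqref{eq:slope} fails.} Then every character is good. Apply (E3) to the virtual representation $\dc_z-1$ at $z\mid\mm$, and (E1) elsewhere. This gives an element $b\in J(k_m)$ such that, for all $\dc\in\Phi_m$,
\[
 \det\theta_\dc/\det\theta_{\mathbf1}=\dc(b)\zeta_\dc,
\]
where $\zeta_\dc$ is a root of unity of $p$-power order. The left side is a ratio of leading coefficients of $L$-functions. By Lemma~\ref{lem:integral}, it lies in the field generated over $E$ by the values of $\dc$. The $p$-part of the exponent of $J(k_m)$ is bounded independently of $m$, so these fields have bounded ramification above $p$. Hence $\zeta_\dc^{p^a}=1$ for a fixed $a$.

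Since $\rho$ is defined over $k$, composing $\dc$ with the $q$-power Frobenius does not change $\theta_\dc$. Therefore $p^ab\in J(k)$. So $\det(\theta_\dc)^N$ is constant on $\Phi_m$ for $N=p^a|J(k)|$, and $\Ggeom\neq\GL_R$.

\medskip\noindent
\emph{Suppose \eqref{eq:slope} holds at $v$}, and suppose that $\det(\theta_\dc)^N=\beta^m$ generically. Let $u\neq v$ be another point of $\mm$. Choose a prime $\ell'>r$ not dividing $pN$, and enlarge $k$ so that $k^\times$ has a character $\xi$ of order $\ell'$. Let $\chi\in\Phi_1$ be the character given on local units by $\xi$ at $v$, by $\xi^{-1}$ at $u$, and by $1$ elsewhere. For $z\in\{u,v\}$ put
\[
 e_z(\dc)=\epsilon(\rho_z\otimes\dc_z\chi_z)/\epsilon(\rho_z\otimes\dc_z).
\]
The local conductors of $\rho\otimes\dc$ are the same for all good $\dc$. So \eqref{eq:product} and (E1) give $\det\theta_{\dc\chi}/\det\theta_\dc\doteq e_u(\dc)e_v(\dc)$, and $(e_ue_v)^N$ is generically constant on each $\Phi_m$.

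We compute $e_z$ when $\dc$ and $\dc\chi$ are good. A constituent $W$ of $\rho_z$ of slope greater than $m_z-1$ contributes the constant $\chi_z(\gamma(W))$, by \eqref{eq:gamma}. The products below run over the remaining constituents.

If $m_z=1$, these are tame characters $\eta$, and (E2) gives
\begin{equation}\label{eq:tame}
 e_z(\dc)\doteq\prod_\eta\frac{\tau(\eta\chi_z\dc_z)}{\tau(\eta\dc_z)}.
\end{equation}
This depends only on the restriction of $\dc_z$ to $k_m^\times$.

If $s=m_z-1\geq1$, Lemma~\ref{lem:lower} lets us write each remaining constituent as $W'\otimes\eta$, where $W'$ has slope less than $s$ and $\eta$ is a character of slope at most $s$. As $\dc$ is good, $\eta\dc_z$ has slope exactly $s$. Identify the dual of $\OO_z^{(s)}/\OO_z^{(s+1)}$ with $k_m$, and let $a$ and $a_W$ correspond to $\dc_z$ and $\eta$. Then \eqref{eq:gamma} and (E4) give
\begin{equation}\label{eq:wild}
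 e_z(\dc)\doteq\chi_z^{-1}\Bigl(\prod_W(a+a_W)^{\dim W}\Bigr).
\end{equation}
This depends only on $a$.

The only constraint on the restrictions of $\dc$ to the local units at the points of $\mm$ is that their product be trivial on $k_m^\times$. If $m_u=m_v=1$, then $\mm$ has a third point. So in every case the parameters on which $e_u$ and $e_v$ depend are independent and uniformly distributed. The right sides of \eqref{eq:tame} and \eqref{eq:wild} generically have absolute value $1$. We therefore reach a contradiction once we show that, for $z=v$, the $N$th power of the right side has mean $o(1)$.

In \eqref{eq:wild}, the polynomial in $a$ has degree between $1$ and $r<\ell'$, so it is not an $\ell'$th power, and Weil's bound applies. In \eqref{eq:tame}, the multiset of the $\eta$, restricted to units, has between $1$ and $r<\ell'$ elements, so it is not stable under multiplication by $\xi$. The right side is thus a non-trivial monomial in Gauss sums $\tau(\eta'\dc_v)$ with distinct $\eta'$. As $\dc_v$ varies, the angles of these sums become independent and uniformly distributed \cite[Th.~9.5]{Katz:GKM}. The mean is again $o(1)$. \qed

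\subsection{Proof of Theorem~\ref{thm:conj}}

Big monodromy implies equidistribution in $U_R(\bbC)$ \cite[\S5]{HKR}, so the condition is necessary by Theorem~\ref{thm:det}.

For the converse we use the following results of Katz \cite[Th.~6.1, Cor.~8.3 and Th.~16.1]{Katz:CE}. Let $N$ be a geometrically simple perverse sheaf on $\Gm$, pure of weight $0$ and of generic rank at least two. Let $H$ be its geometric Tannakian group.
\begin{itemize}
\item[(K1)] $H$ is normal in the arithmetic group, which contains a Frobenius class $\Frob_\alpha$ for each multiplicative character $\alpha$ of each finite extension.
\item[(K2)] If no non-trivial multiplicative translate of $\bar N$ is isomorphic to $\bar N$, then $\operatorname{Lie}H$ acts irreducibly.
\item[(K3)] The non-zero weights of $\Frob_\alpha$ are the negatives of the sizes of the unipotent blocks of $N\otimes\LL_\alpha$ at $0$, and the sizes of those at $\infty$.
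\end{itemize}

Let $a_1,\dots,a_d\in\bar k$ be the roots of $c$. We identify all tame inertia quotients in the canonical way. Let $\dc_j$ be the local monodromy of $\dc$ at $a_j$, so that its monodromy at $\infty$ is $(\dc_1\cdots\dc_d)^{-1}$. Choose $\nu\geq1$ such that all eigenvalues of all inertia elements under $\rho$ are $\nu$th roots of unity. Consider the conditions:
\begin{itemize}
\item[(a)] $(\dc_j/\dc_{j'})^\nu\neq1$ for $j\neq j'$, and $(\dc_j^d/(\dc_1\cdots\dc_d))^\nu\neq1$ for all $j$;
\item[(b)] $\dc$ is good, and the ratios $\lambda_a/\lambda_b$, $a\neq b$, of the eigenvalues of $\theta_\dc$ are pairwise distinct.
\end{itemize}

Both hold for a proportion $1-o(1)$ of $\Phi_m$. For (b) this follows from equidistribution in $PU_R(\bbC)$, since the exceptional set is closed and has measure zero. For (a), consider a non-trivial monomial in the $\dc_j$ and a Frobenius orbit of roots, of length $f$, that it involves. The $\dc_j$ on this orbit are $\eta,\eta^{q^m},\dots,\eta^{q^{m(f-1)}}$, where $\eta$ runs over a cyclic group of order $q^{mf}-1$. For large $m$, the exponent of $\eta$ in the monomial is non-zero and $O(q^{m(f-1)})$. So the monomial is trivial for a proportion $O(q^{-m})$. We show that (a) and (b) imply that $\dc$ is big.

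\medskip\noindent
\emph{Irreducibility.} We use the fiber products of \cite[\S7]{HKR}. For $\lambda\in\bar k^\times$, the homomorphisms from the translate of $\bar N_\dc$ by $\lambda$ to $\bar N_\dc$ are the sections of
\[
 (\FF\otimes\dc)^\vee\boxtimes(\FF\otimes\dc)
\]
on a small dense open subset of the curve $c(x)=\lambda c(y)$. Both projections of this curve to $\mathbb{A}^1$ are finite, and they are \'etale at the points $(a_j,a_{j'})$. A component through such a point with $j\neq j'$ carries no non-zero section, because by (a) the sheaf has no inertia invariants there.

On any other component, the fiber of either projection over $a_j$ is the single reduced point $(a_j,a_j)$. That component is then the graph of an automorphism of $\mathbb{A}^1$ fixing $d\geq2$ points. So it is the diagonal, $\lambda=1$, and its sections form a line by Schur's lemma. Thus the semisimple object $\bar N_\dc$ is simple, and the hypothesis of (K2) holds.

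\medskip\noindent
\emph{The special linear group.} We use Gabber's torus trick. By (K1), $\operatorname{Lie}H$ is normalized by a matrix with the eigenvalues of $\theta_\dc$. By (b), in an eigenbasis $(f_a)$ it is spanned by diagonal matrices and by some of the elementary matrices $E_{ab}$, $a\neq b$. For fixed $b$, the span of $f_b$ and the $f_a$ with $E_{ab}\in\operatorname{Lie}H$ is stable under $\operatorname{Lie}H$. By irreducibility every $E_{ab}$ occurs, so $H\supseteq\SL_R$.

\medskip\noindent
\emph{The determinant.} We argue as in \cite[Th.~17.1]{Katz:CE}. Since $\rho$ has a slope $0$ at a point of $\mm$, there is an $\alpha$ such that $\rho\otimes\dc\otimes c^*\LL_\alpha$ has inertia invariants at that point. Invariants at $a_j$ require $(\alpha\dc_j)^\nu=1$, and invariants at $\infty$ require $(\alpha^d\dc_1\cdots\dc_d)^\nu=1$. By (a) these cannot both occur. So $N_\dc\otimes\LL_\alpha$ has unipotent blocks at exactly one of $0$ and $\infty$, and $|\det\Frob_\alpha|\neq1$ by (K3).

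If a power of $\det$ were trivial on $H$, the corresponding object would be a constant twist of the unit, of weight $0$. Every $\det\Frob_\alpha$ would then have absolute value $1$. Hence $H=\GL_R$. \qed

\section{Application to Explicit Abelian Varieties}\label{sec:examples}

\subsection{Arithmetic application}

Let $q$ be odd and $f\in\Fq[x]$ monic and square free of even degree $r\geq2$. Let $\rho$ be the first cohomology of the Jacobian of $y^2=f(x)(x-t)$. It has dimension $r$ and weight one, and it is geometrically simple and tame. Its conductor on $\mathbb{A}^1$ is $f(t)$ \cite[\S8]{HKR}. Formula \eqref{eq:R} gives $R=r\deg c-\deg\gcd(c,f)$, so Theorem~\ref{thm:intro} yields the following.

\begin{theorem}
For every monic $c$ of degree at least two and every $n\geq1$,
\[
 \frac{\phi(c)}{q^{2n}}\Var_A[S_{n,c}(A)]=\min\{n,\ r\deg c-\deg\gcd(c,f)\}+O(q^{-1/2}),
\]
where the constant depends only on $n$, $r$ and $\deg c$.
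\end{theorem}

The Legendre curve is the case $f=x(x-1)$.\footnote{In the arXiv version of \cite[Th.~3]{FFK}, the degree is printed as $2\deg c-2+\deg\gcd(c,f)$. This agrees with \eqref{eq:R}, and with \cite[\S8]{HKR}, when the gcd has degree one.}

\subsection{Optimality}\label{sec:sharp}

\emph{The exponent.} Let $q$ be odd and let $\rho$ come from $y^2=x(x-1)(x-t^2)$. Take $n=1$ and any $c$ of degree at least two. Each class modulo $c$ contains at most one monic linear polynomial. Over $k_m$, the normalized variance is therefore
\[
 q^{-2m}\sum_xt_\rho(x)^2+O(q^{-m})=1+q^{-2m}\sum_xt_{\mathrm{Sym}^2\rho}(x)+O(q^{-m}).
\]
The representation $\mathrm{Sym}^2\rho$ is geometrically simple. It ramifies exactly at $0,\pm1,\infty$, with a single unipotent block at each. So its complete $L$-function has degree $4\cdot2-6=2$ and weight $3$. The error term is thus $-q^{-m/2}(\beta_1^m+\beta_2^m)+O(q^{-m})$ with $|\beta_1|=|\beta_2|=1$, which is not $o(q^{-m/2})$.

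\medskip\noindent
\emph{The degree.} Let $q\equiv1\bmod4$ and $c=t$, and let $\rho$ be the quadratic character attached to $\sqrt{t^4-1}$. Then $R=4$, there is no heavy character, and
\[
 S_{2,t}(A)=\sum_{x\in k_2,\ x^{q+1}=A}\chi_2\bigl((x^4-1)^{q+1}\bigr),
\]
where $\chi_2$ is the quadratic character of $k$. By Weil's bound, the mean over $A$ is $O(1)$.

Suppose $A^4=1$, and put $y=x^2-x^{-2}$. Then $(x^4-1)^{q+1}=-y^2$ and $y^q=-A^2y$. So every term with $y\neq0$ equals $-A^2$, and $|S_{2,t}(A)|\geq q-3$. These four classes alone make the normalized variance at least $4-O(1/q)$, whereas $\min\{2,R\}=2$. Since $\rho$ is unramified at $t=0$, Theorems~\ref{thm:intro} and~\ref{thm:conj} both fail for $\deg c=1$.

\appendix

\section{Local constants}

\subsection{Behavior under twisting}

Let $F$ be a local field with residue field $k$, uniformizer $\pi$ and maximal ideal $\pp$. Fix a Haar measure and an additive character $\psi$ of level $n(\psi)$. We consider representations of the Weil group of $F$. Facts (E1), (E2) and (E4) are classical \cite{Deligne:const}, and (E3) is due to Deligne and Henniart \cite[\S4]{DH}.

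\begin{itemize}
\item[(E1)] If $\chi$ is unramified, then $\epsilon(W\otimes\chi)=\chi(\pi)^{a(W)+n(\psi)\dim W}\epsilon(W)$.
\item[(E2)] If $\eta$ is a ramified tame character, then $\epsilon(\eta)$ is a fixed constant times $\eta(\pi)^{1+n(\psi)}\tau(\eta)$. Here $\tau(\eta)$ is the Gauss sum of $\eta^{-1}|_{k^\times}$ with respect to a fixed additive character of $k$.
\item[(E3)] If all slopes of $V$ are positive, there is $\gamma(V)\in F^\times$, well defined modulo $1+\pp$, with the following property. For every virtual $W$ of dimension zero whose slopes are all less than those of $V$, the quotient $\epsilon(V\otimes W)/\det W(\gamma(V))$ is a root of unity of $p$-power order. It is $1$ if $W$ is tame.
\item[(E4)] If $\eta$ is a character of slope $s\geq1$, then $\eta(1+x)=\psi(x/\gamma(\eta))$ for $x\in\pp^s$.
\end{itemize}

Let $W$ be a representation whose slopes are all less than those of $V$, and let $\chi$ be a tame character. Applying (E3) to the pairs $(V\otimes W,\chi-1)$ and $(V,W\otimes(\chi-1))$ shows that $\chi(\gamma(V\otimes W)/\gamma(V)^{\dim W})$ has $p$-power order. This holds for every character $\chi$ of $F^\times/(1+\pp)\simeq\bbZ\times k^\times$, so the argument lies in $1+\pp$. Hence
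\begin{equation}\label{eq:gamma}
 \epsilon(V\otimes W\otimes\chi)/\epsilon(V\otimes W)=\chi(\gamma(V))^{\dim W}.
\end{equation}

\subsection{Lowering an integral slope}

The next lemma is well known. We include a proof, using \cite[Ch.~IV and XV]{Serre:LF}, since we need it also for slopes divisible by $p$.

\begin{lemma}\label{lem:lower}
If $W$ is irreducible on inertia and has integral slope $s\geq1$, then there is a character $\eta$ of slope $s$ such that $W\otimes\eta^{-1}$ has slope less than $s$.
\end{lemma}

\begin{proof}
After an unramified twist, $W$ factors through a finite group $G=\mathrm{Gal}(L/F)$ with $G^u=1$ for $u>s$. By class field theory we may enlarge $L$, keeping this property, so that the image of $H=G^s$ in $G^{\mathrm{ab}}$ is $(1+\pp^s)/(1+\pp^{s+1})$, of order $|k|$.

As the last non-trivial ramification group, $H$ embeds $G$-equivariantly in some $\pp_L^j/\pp_L^{j+1}$. This is a line over the residue field of $L$, on which $G$ acts semilinearly. Inertia acts by scalars, and these are all $1$ because $H$ has non-zero coinvariants. So $H$ is central in the inertia group, and it acts on $W$ by a $G$-invariant character.

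Frobenius fixes at most $|k|$ elements of the line. The coinvariants $H_G$ have the same order as the invariants, so $|H_G|\leq|k|$. Therefore $H_G$ injects into $G^{\mathrm{ab}}$, and the character extends to a character $\eta$ of $G$. Then $G^s$ acts trivially on $W\otimes\eta^{-1}$.
\end{proof}

\end{document}
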